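\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{defin}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\iprod}[1]{\langle #1 \rangle}
\newcommand{\opt}{\mathit{OPT}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\greedy}{\textsc{Greedy}}
\newcommand{\rr}{\textsc{Relax-Round}}
\newcommand{\pool}{\textsc{Poolgreedy}}
\newcommand{\gcss}{\textsf{GCSS}}

\title{Column Subset Selection:\\ The Approximation Threshold and a Round-Optimal Distributed Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

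\begin{document}
\maketitle

\begin{abstract}
Column subset selection asks for $k$ columns whose span captures as much of a matrix as possible. Altschuler et al.\ (2016) showed that the greedy algorithm reaches a $1-\eps$ fraction of the optimum with $16k/(\eps\sigma)$ columns, where $\sigma$ is the least squared singular value of the optimal columns. We determine the best possible guarantee of this kind. With $r$ columns, the threshold of polynomial-time approximability is $r\sigma/(k+r\sigma)$: a deterministic algorithm attains it, and exceeding it by any constant is NP-hard. Thus $(1/\eps-1)k/\sigma$ columns suffice, and the leading constant $1$ is optimal. We also find the exact worst-case ratio of the greedy algorithm as a function of $r\sigma/k$. It lies strictly below the threshold, and the sharp replacement for the constant $16$ is $\pi^2/4$. Finally, we reduce the number of rounds in the distributed setting from $O(\kappa/\eps)$ to $O(\sqrt{\kappa/\eps})$, where $\kappa$ is the condition number of the optimal columns, remove a factor $\kappa$ from the size of the output, and prove a matching lower bound on the number of rounds.
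\end{abstract}

\section{Introduction}
A data set with many features is often summarized by keeping a few of them. Unlike principal components, the retained features keep their meaning, and they can be read off a new data point at no cost. Column Subset Selection (CSS) formalizes this task: given a matrix $A$ and an integer $k$, find $k$ columns such that the projection of $A$ onto their span has the largest possible Frobenius norm.

This objective is not submodular. Nevertheless, Altschuler, Bhaskara, Fu, Mirrokni, Rostamizadeh and Zadimoghaddam~\cite{ABF} proved that the greedy algorithm comes close to the optimum if it may take extra columns, and that the number of extra columns depends on the conditioning of the optimal set alone. They also gave a distributed algorithm, and an example on which their analysis of greedy is tight up to a constant factor. That example concerns one algorithm. It leaves open whether another could manage with far fewer columns, for instance with the $\log(1/\eps)$ dependence that is possible for coverage problems. We settle this question, and the corresponding question about rounds of communication.

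\subsection{Our contributions}
Let $\opt_k$ be an optimal set of $k$ columns, scaled to unit length. Let $\sigma$ be the least eigenvalue of its Gram matrix and $\kappa$ the condition number of that matrix. For an algorithm that outputs $r$ columns, put $\tau=r\sigma/k$. The main theorem of~\cite{ABF} gives the approximation ratio $1-16/\tau$.

{\em The approximation threshold.} We give a deterministic algorithm with ratio $\tau/(1+\tau)$, up to an arbitrarily small loss (Theorem~\ref{thm:main}). It needs to know neither $k$ nor $\sigma$. For all constants $\sigma\in(0,1]$ and $\tau>0$, it is NP-hard to exceed this ratio by a constant (Theorem~\ref{thm:hard}). So both factors $1/\eps$ and $1/\sigma$ are inherent in the problem. If the optimal columns are orthogonal and $r=k$, the threshold is $1/2$. The hardness bound noted in~\cite{ABF} for $r=k$ was $1-1/e$.

{\em Exact analysis of Greedy.} The worst-case ratio of greedy is the function $\psi$ given by
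\begin{equation}\label{eq:param}
\tau=\theta(\tan\theta-\theta),\qquad \psi(\tau)=\sin\theta\,(\sin\theta-\theta\cos\theta),\qquad 0<\theta<\pi/2
\end{equation}
(Theorem~\ref{thm:greedy}). For example, $\psi(1)\approx0.359$, and $1-\psi(\tau)\sim\pi^2/(4\tau)$ as $\tau\to\infty$. In contrast with maximum coverage, greedy falls short of the threshold for every $\tau$.

{\em Distributed Greedy.} For randomly partitioned columns, the algorithm of~\cite{ABF} reaches ratio $1-\eps$ in expectation with $O(\kappa/\eps)$ rounds and $O(\kappa k/(\eps\sigma))$ columns. Ours always reaches it, with $O(\sqrt{\kappa/\eps})$ rounds and $O(k/(\eps\sigma))$ columns. Each machine sends $O(k/(\eps\sigma))$ columns in expectation over the whole run (Theorem~\ref{thm:dist}). Every protocol with subpolynomial communication needs $\Omega(\sqrt{\kappa/\eps})$ rounds in the worst case (Theorem~\ref{thm:rounds}).

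\subsection{Related Work}
Most guarantees for greedy selection and sparse regression depend on the conditioning of sets other than the optimum~\cite{Natarajan,DasKempe,BLS,Khanna,AS}, so nearly duplicate columns can make them vacuous. The guarantee of~\cite{OMG} depends on the decay of leverage scores, and~\cite{GS} treats a different objective, the residual error. Apart from~\cite{ABF}, the closest result is that of Barron, Cohen, Dahmen and DeVore~\cite{BCDD}. For a single target vector, their oracle inequality already gives greedy the constant $4$ in place of $16$. Remark~\ref{rem:oracle} gives the sharp form of that inequality.

The algorithm of Theorem~\ref{thm:main} is built from classical parts: Frank--Wolfe or relaxed greedy steps~\cite{FW,Jones}, and Maurey's sampling argument~\cite{Pisier}. Both are used for sparse prediction in~\cite{SSZ}. Our contribution here is to optimize the exact expected value of the sampled solution, and to prove that the resulting ratio cannot be improved.

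Bicriteria hardness of sparse regression, without reference to conditioning, is due to Foster, Karloff and Thaler~\cite{FKT}; see also~\cite{Civril}. Lin, Mirrokni and Woodruff~\cite{LMW} recently ruled out any sublinear power of the {\em restricted} condition number, assuming a Small-Set Expansion Hypothesis. That parameter ranges over all small sets of columns, so their result and ours are incomparable. Our reduction follows the scheme of Feige~\cite{Feige}, with simplices in place of partition systems.

Our distributed algorithm uses the sample-and-prune idea~\cite{Clarkson,KMVV}, with a growing pool as in~\cite{BENW}. Its communication bound is a version of the sampling lemma~\cite{GW}, and its analysis is modeled on Nemirovski's analysis of conjugate gradient methods~\cite{NY}. The lower bound combines the chain quadratic of first-order optimization~\cite{Nesterov,ArjevaniShamir} with pointer chasing~\cite{NW}, which was studied under random partitions in~\cite{CCM}.

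\subsection{Background and Notation}
For matrices, $\iprod{\cdot,\cdot}$ and $\norm{\cdot}$ are the Frobenius inner product and norm. For a set of vectors $T$, let $\Pi_T$ be the orthogonal projector onto its span, and let $f_A(T)=\norm{\Pi_TA}^2$. We work with the generalized problem of~\cite{ABF}.

\begin{defin}
Given $A\in\Real^{m\times n_A}$, $B\in\Real^{m\times n_B}$ and $k$, the problem $\gcss(A,B,k)$ asks for a set $\opt_k$ of $k$ columns of $B$ that maximizes $f_A$. CSS is the case $B=A$.
\end{defin}

We write $\smin(S)$ and $\smax(S)$ for the extreme eigenvalues of the Gram matrix of $S$ after its vectors are scaled to unit length, and $\kappa(S)=\smax(S)/\smin(S)$. In the algorithms and their analyses, the columns of $B$ are unit vectors.

\begin{defin}
A {\em benchmark} is a linearly independent set $S$ of columns of $B$ with $f_A(S)>0$. For a benchmark we write
\[ H=\Pi_SA=\sum_{v\in S}vc_v^{\top},\qquad \Lambda(S)=\frac{\big(\sum_{v\in S}\norm{c_v}\big)^2}{f_A(S)}. \]
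\end{defin}

The definitions, the triangle inequality and Cauchy--Schwarz give
\begin{equation}\label{eq:basic}
\iprod{A,H}=\norm{H}^2=f_A(S),\qquad \sum_{v\in S}\norm{c_v}^2\le\frac{f_A(S)}{\smin(S)},\qquad 1\le\Lambda(S)\le\frac{|S|}{\smin(S)}.
\end{equation}
Our upper bounds hold for all benchmarks at once. The claims about $\opt_k$ follow, since they are trivial when it is not a benchmark. In the proofs of the upper bounds we fix $S$, write $\Lambda=\Lambda(S)$, and scale $A$ so that $f_A(S)=1$.

The {\em gain} of a unit vector $v$ with respect to $T$ is $f_A(T\cup v)-f_A(T)$. If $R=A-\Pi_TA$ is the residual and $v$ is outside the span of $T$, then
\begin{equation}\label{eq:gain}
f_A(T\cup v)-f_A(T)=\frac{\norm{R^\top v}^2}{\norm{v-\Pi_Tv}^2}\ \ge\ \norm{R^\top v}^2 .
\end{equation}
If $v$ is in the span, both the gain and $R^\top v$ are zero.

\section{Algorithms for Column Selection}
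A {\em greedy step} adds to the current set the candidate column of largest gain, with ties broken by index. It adds nothing if no candidate has positive gain. The algorithm $\greedy(A,B,r)$ makes $r$ such steps from the empty set, with all columns of $B$ as candidates.

The optimal algorithm first finds a fractional solution and then rounds it. An {\em atom} is a matrix $G=vc^\top$, where $v$ is a column of $B$ and $\norm c=1$. Atoms have unit norm. To maximize $\iprod{R,G}$ over atoms, take the column $v$ that maximizes $\norm{R^\top v}$ and let $c$ point along $R^\top v$.

\begin{algorithm}[ht]
\caption{$\rr(A,B,r,\eta)$}
\begin{algorithmic}[1]
\STATE $(Y,w)\leftarrow(0,0)$
\FOR{$t=1:\lceil 4r/\eta\rceil$}
\STATE $(Y,w)\leftarrow(1-\frac2{t+1})(Y,w)$
\STATE Pick an atom $G$ that maximizes $\beta=\iprod{A-(1-\frac1r)Y,\,G}-\frac wr$
\STATE If $\beta>0$, set $(Y,w)\leftarrow(Y+\beta G,\,w+\beta)$
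\ENDFOR
\STATE $X\leftarrow Y$
\FOR{$j=1:r$}
\STATE Pick an atom $G_j=v_jc_j^\top$ that maximizes $\iprod{A-X+\frac1rY,\,G_j}$
\STATE $X\leftarrow X+\frac1r(wG_j-Y)$
\ENDFOR
\STATE Return $\{v_1,\dots,v_r\}$
\end{algorithmic}
\end{algorithm}

For $\eta\in(0,1)$ the running time is $O(rmn_An_B/\eta)$, counting arithmetic operations and square roots at unit cost.

\subsection{Distributed Implementation}
As in~\cite{ABF}, there are $\ell$ machines, each of which knows $A$, and every column of $B$ is placed on an independent, uniformly random machine. Machine~1 runs greedy on a pool of candidates. At intervals, the other machines add to the pool the columns that would have changed its choices.

\begin{algorithm}[ht]
\caption{$\pool(A,B,p,s)$}
\begin{algorithmic}[1]
\STATE $U\leftarrow$ the columns on machine 1; \ $T\leftarrow\emptyset$
\FOR{phase $t=1:p+1$}
\STATE (Machine 1) Extend $T$ by $s$ greedy steps with candidates $U$, and announce the picks
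\STATE (Parallel, if $t\le p$) Send to machine 1 every column outside $U$ that would have been picked at one of these $s$ steps, had it been added as a candidate at that step. Add these columns to $U$
\ENDFOR
\STATE Return $T$
\end{algorithmic}
\end{algorithm}

This takes $2p+1$ rounds of communication and returns at most $(p+1)s$ columns.

\section{Performance analysis of RELAX-ROUND}
Our main result consists of the next two theorems.

\begin{thm}\label{thm:main}
Let $T$ be the output of $\rr(A,B,r,\eta)$. Then $|T|\le r$, and for every benchmark $S$,
\[ f_A(T)\ \ge\ (1-\eta)\,\frac{r}{r+\Lambda(S)-1}\,f_A(S). \]
In particular, if $\eps\in(0,1)$, $r\ge\big(\frac1\eps-1\big)\frac{k}{\smin(\opt_k)}$ and $\eta=\frac{1-\eps}r$, then $f_A(T)\ge(1-\eps)f_A(\opt_k)$.
\end{thm}

\begin{thm}\label{thm:hard}
Fix $\sigma\in(0,1]$ and $\tau,\delta>0$. Given a rational instance of $\gcss(A,B,k)$ in which every optimal set has $\smin\ge\sigma$, it is NP-hard to find a set $T$ of at most $\tau k/\sigma$ columns with
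\[ f_A(T)\ \ge\ \Big(\frac{\tau}{1+\tau}+\delta\Big)f_A(\opt_k). \]
This holds when $A$ is a single column, and it also holds when $B=A$.
\end{thm}

Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}. For Theorem~\ref{thm:main}, call a pair $(Y,w)$ {\em admissible} if $w\ge0$ and $Y=w\,\E[G]$ for some random atom $G$. The first loop keeps its pair admissible. We measure a pair by the concave function
\[ \Phi(Y,w)=2\iprod{A,Y}-\Big(1-\frac1r\Big)\norm Y^2-\frac{w^2}r . \]
The first loop nearly maximizes $\Phi$, and the second loses nothing.

\begin{lemma}\label{lem:relax}
For every admissible $(Y^*,w^*)$, the pair obtained after $t\ge1$ iterations of the first loop satisfies $\Phi(Y,w)\ge\Phi(Y^*,w^*)-4(w^*)^2/(t+1)$.
\end{lemma}

\begin{lemma}\label{lem:round}
If the second loop starts from an admissible pair $(Y,w)$, then $f_A(T)\ge\Phi(Y,w)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
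For an atom $G$ we have
\[ \Phi(Y+\beta G,w+\beta)=\Phi(Y,w)+2\beta\Big(\iprod{A-(1-\tfrac1r)Y,G}-\frac wr\Big)-\beta^2 . \]
So lines 4 and 5 maximize $\Phi$ over all atoms and all $\beta\ge0$. Let $Z_t$ be the pair after iteration $t$, and put $Z^*=(Y^*,w^*)$ and $\alpha=2/(t+1)$. Compare the algorithm's choice with $\beta=\alpha w^*$ and a random atom $G$ such that $w^*\E[G]=Y^*$. The resulting pair has mean $(1-\alpha)Z_{t-1}+\alpha Z^*$. Its second coordinate is deterministic, and its first has total variance at most $(\alpha w^*)^2$. By concavity,
\[ \Phi(Z_t)\ge(1-\alpha)\Phi(Z_{t-1})+\alpha\Phi(Z^*)-(\alpha w^*)^2 . \]
For $t=1$ we have $\alpha=1$, and the claim follows. For $t>1$ it follows by induction, since $\frac{t-1}{t+1}\cdot\frac4t+\frac4{(t+1)^2}\le\frac4{t+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
All atoms have the same norm, so line 9 minimizes the next value of $\norm{A-X}^2$. For a random atom with $w\E[G]=Y$, the increment $(wG-Y)/r$ has mean zero and expected squared norm $(w^2-\norm Y^2)/r^2$. Hence each iteration increases $\norm{A-X}^2$ by at most this amount. At the end,
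\[ \norm{A-X}^2\le\norm{A-Y}^2+\frac{w^2-\norm Y^2}r=\norm A^2-\Phi(Y,w). \]
The final matrix $X=\frac wr\sum_jG_j$ has its columns in the span of $T$, so $f_A(T)\ge\norm A^2-\norm{A-X}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=r/(r+\Lambda-1)$. The pair $(Y^*,w^*)=(\rho H,\rho\sqrt\Lambda)$ is admissible: draw the atom $vc_v^\top/\norm{c_v}$ with probability $\norm{c_v}/\sqrt\Lambda$. By~\eqref{eq:basic},
\[ \Phi(Y^*,w^*)=2\rho-\rho^2\,\frac{r+\Lambda-1}r=\rho,\qquad (w^*)^2=\rho\,\frac{r\Lambda}{r+\Lambda-1}\le\rho r . \]
The two lemmas now give $f_A(T)\ge(1-\eta)\rho$. Under the hypotheses of the last assertion, $\Lambda(\opt_k)\le r\eps/(1-\eps)$. Therefore $r+\Lambda-1\le(1-\eta)r/(1-\eps)$, that is, $(1-\eta)\rho\ge1-\eps$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}
A Label Cover instance consists of a biregular bipartite graph on vertex sets $X$ and $Y$, alphabets $\Sigma_X$ and $\Sigma_Y$, and a map $\pi_e:\Sigma_X\to\Sigma_Y$ for each edge $e$. A labeling satisfies $e=(x,y)$ if $\pi_e$ sends the label of $x$ to the label of $y$. The {\em value} is the largest fraction of edges satisfied by a labeling. We use the following consequence of the PCP theorem and parallel repetition.

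\begin{fact}[\cite{ALMSS,Raz,Feige}]\label{fact:lc}
For every $\beta>0$ there are fixed alphabets for which it is NP-hard to distinguish instances of value $1$ from instances of value at most $\beta$.
\end{fact}

{\bf Proof outline.} We use vectors that have a small component along the target, and whose remaining component is a vertex of a simplex. Consistent labels supply all the vertices of one simplex, and these cancel exactly. Inconsistent labels supply mutually orthogonal vertices. These can only be averaged, as in Lemma~\ref{lem:round}. To pass from one target vector to CSS we use the following lemma, proved in Appendix~\ref{app:embed}.

\begin{lemma}\label{lem:embed}
Let $u\in\Real^m$, let $B$ have $m$ rows, let $\gamma\ge1$ be an integer, and put $N=\gamma^4$. Add $N$ coordinates with basis vectors $e_1,\dots,e_N$, and let $M$ consist of the columns of $B$ and the vectors $u+\gamma e_j$. If $T$ is a set of at most $r$ columns of $M$, and $T_B$ is its part in $B$, then
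\[ \Big|\sqrt{f_M(T)/N}-\sqrt{f_u(T_B)}\Big|\le K/\gamma,\qquad\text{where } K=\norm B+\sqrt r\,(1+\norm u^2). \]
\end{lemma}

\paragraph{The construction.}
Let $\rho=\tau/\sigma$. Choose a large perfect square $q$ and a rational $\theta>0$ such that
\begin{equation}\label{eq:qtheta}
\sigma\le q\theta^2\le1,\qquad \phi(\rho q)\le\frac\tau{1+\tau}+\frac\delta4,\qquad\text{where }\ \phi(z)=\frac{z\theta^2}{z\theta^2+1-1/q}.
\end{equation}
This is possible by taking $q\theta^2$ close to $\sigma$. In a space with orthonormal basis $e_0$ and $e_{b,j}$ ($b\in\Sigma_Y$, $j\in[q]$), define
\[ g_{b,j}=\theta e_0+e_{b,j}-\frac1q\sum_{i=1}^qe_{b,i}. \]
These vectors have the common squared norm $\theta^2+1-1/q\le1$. Call $\{g_{b,1},\dots,g_{b,q}\}$ a {\em full family}. Its sum is $q\theta e_0$, and its Gram matrix has eigenvalues $q\theta^2$ and $1$.

A {\em block} is a vertex $y\in Y$ together with an ordered $q$-tuple of edges $(x_1,y),\dots,(x_q,y)$, with repetitions allowed. Write $\pi_1,\dots,\pi_q$ for their maps. Each block gets its own copy of the space above, and the target $u$ equals $e_0$ in every block. The matrix $B$ has a column for each $(x,j,a)\in X\times[q]\times\Sigma_X$. This column equals $g_{\pi_j(a),j}$ in the blocks with $x_j=x$, and is zero elsewhere. By biregularity, all columns are nonzero in the same number $D$ of blocks, so they have a common squared norm, which is at most $D$. Put $k=q|X|$. The instance has polynomial size.

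We use the following bound twice. If $T|_h$ is the set of nonzero restrictions of the columns in $T$ to block $h$, then
\begin{equation}\label{eq:blocks}
f_u(T)\le\sum_hf_{e_0}(T|_h),
\end{equation}
because the span of $T$ lies in the direct sum of the spans of the sets $T|_h$.

\begin{lemma}\label{lem:yes}
If the value is $1$, some $k$ columns span $u$. Moreover, any set $T$ of at most $k$ columns with $f_u(T)>\norm u^2-1/(1+q|\Sigma_Y|)$ has $|T|=k$ and $\smin(T)\ge\sigma$.
\end{lemma}
\begin{proof}
If the labels $a_x$ extend to a labeling that satisfies all edges, the $k$ columns $(x,j,a_x)$ form a full family in every block. Their sum is $q\theta u$.

Now let $T$ be as in the statement. Suppose that some $T|_h$ contains no full family, and for each $b$ choose a missing vector $g_{b,j(b)}$. The vector $z=e_0+q\theta\sum_be_{b,j(b)}$ is orthogonal to $T|_h$. It has $\iprod{z,e_0}=1$ and $\norm z^2\le1+q|\Sigma_Y|$. Thus $f_{e_0}(T|_h)\le1-1/(1+q|\Sigma_Y|)$, which contradicts~\eqref{eq:blocks}.

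So every block contains a full family, and $T$ has a column for every pair $(x,j)$. Since $|T|\le k$, it has exactly one, and each $T|_h$ is a full family. Summing over blocks, a combination of these columns with coefficient vector $\alpha$ has squared norm at least $q\theta^2D\norm\alpha^2$. After normalizing the columns, $\smin(T)\ge q\theta^2\ge\sigma$.
\end{proof}

\begin{lemma}\label{lem:no}
If the value is at most a sufficiently small constant $\beta=\beta(\rho,q,\delta)$, then every set $T$ of at most $\rho k$ columns has $f_u(T)\le\big(\frac\tau{1+\tau}+\frac\delta2\big)\norm u^2$.
\end{lemma}
\begin{proof}
Let $L(x,j)=\{a:(x,j,a)\in T\}$. For a block $h$, put $n_h=\sum_j|L(x_j,j)|$. In a uniformly random block, each edge is uniform, and the edges are independent given $y$. Hence $\E[n_h]=|T|/|X|\le\rho q$.

Call $h$ {\em bad} if $\pi_i(L(x_i,i))$ meets $\pi_j(L(x_j,j))$ for some $i\ne j$. Fix $i\ne j$ and $\Delta>0$, and let $\xi$ be the probability that these two sets meet and $n_h\le\Delta$. Give each $x$ a random label from $L(x,i)$. For each $y$, choose a random edge $e'=(x',y)$ and a random $a'\in L(x',j)$, and give $y$ the label $\pi_{e'}(a')$. Use an arbitrary label when a list is empty. In expectation, this labeling satisfies at least a $\xi/\Delta^2$ fraction of the edges, so $\xi\le\Delta^2\beta$. By Markov's inequality and a union bound,
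\[ \Pr[h\text{ is bad}]\le\rho q/\Delta+q^2\Delta^2\beta . \]
Choose $\Delta$ and then $\beta$ so that this is at most $\delta/4$.

If $h$ is not bad, the distinct vectors $g_{b,j}$ in $T|_h$ have distinct labels $b$. So they have the form $\theta e_0+z_i$, where the $z_i$ are orthogonal to each other and to $e_0$, and $\norm{z_i}^2=1-1/q$. By symmetry, the projection of $e_0$ onto their span is a multiple of their sum. This gives $f_{e_0}(T|_h)=\phi(|\,T|_h|)\le\phi(n_h)$. The function $\phi$ is increasing and concave, and $\norm u^2$ is the number of blocks. Therefore~\eqref{eq:blocks} gives
\[ f_u(T)/\norm u^2\le\E[\phi(n_h)]+\delta/4\le\phi(\rho q)+\delta/4, \]
and~\eqref{eq:qtheta} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
First take $A=u$. If the value is $1$, Lemma~\ref{lem:yes} shows that the hypothesis on optimal sets holds and that $f_u(\opt_k)=\norm u^2$. An algorithm for the stated problem then finds a set whose value exceeds the bound of Lemma~\ref{lem:no}. So it distinguishes the two cases of Fact~\ref{fact:lc}.

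For CSS, apply Lemma~\ref{lem:embed} with $r=\max\{k,\rho k\}$, and use $M$ as both matrices. If the value is $1$, an optimal $k$-set $T$ for $M$ has $\sqrt{f_M(T)/N}\ge\norm u-K/\gamma$, and hence $\sqrt{f_u(T_B)}\ge\norm u-2K/\gamma$. For a polynomially large $\gamma$, Lemma~\ref{lem:yes} gives $T=T_B$ and $\smin(T)\ge\sigma$. With $\gamma$ polynomially large, the gap of $\frac\delta2\norm u^2$ between the two cases also remains positive for $f_M/N$.
\end{proof}

\section{Performance analysis of GREEDY}
For $0\le c\le1$ and $\tau>0$, define
\[ I(c)=\int_c^1\sqrt{1-c^2/y^2}\,dy=\sqrt{1-c^2}-c\arccos c,\qquad \psi(\tau)=\min_{0\le c\le1}\big\{\tau c^2+I(c)^2\big\}. \]
The function $\psi$ is nondecreasing and at most $I(0)^2=1$.

\begin{thm}\label{thm:greedy}
Let $T_r$ be the output of $\greedy(A,B,r)$.
\begin{enumerate}
\item[(a)] For every benchmark $S$,
\[ f_A(T_r)\ \ge\ \psi\Big(\frac r{\Lambda(S)}\Big)f_A(S)\ \ge\ \frac{r}{r+\frac{\pi^2}4\Lambda(S)}\,f_A(S). \]
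In particular, $r\ge\frac{\pi^2}4\big(\frac1\eps-1\big)\frac k{\smin(\opt_k)}$ steps give $f_A(T_r)\ge(1-\eps)f_A(\opt_k)$.
\item[(b)] Fix $k\ge2$ and $\tau,\delta>0$. For every sufficiently small $\sigma>0$, there is an instance with a unique optimum such that $\smin(\opt_k)=\sigma$ and, for $r=\lceil\tau k/\sigma\rceil$,
\[ f_A(T_r)\le(\psi(\tau)+\delta)f_A(\opt_k). \]
\end{enumerate}
\end{thm}

Part (b) is proved in Appendix~\ref{app:tight}. The analyses in~\cite{ABF,BCDD} bound each gain in terms of the current gap. Our proof also uses a constraint that links all the steps: the directions added by greedy are orthonormal, so they share a single budget of correlation with $H$. We first record the properties of $\psi$.

\begin{lemma}\label{lem:psi}
The function $\psi$ is given by~\eqref{eq:param}. It satisfies $\frac{\tau}{\tau+\pi^2/4}\le\psi(\tau)<\frac\tau{\tau+1}$, and $\tau(1-\psi(\tau))\to\pi^2/4$ as $\tau\to\infty$.
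\end{lemma}
\begin{proof}
We have $I'(c)=-\arccos c$, so $I$ is nonnegative and strictly convex. Hence $\tau c^2+I(c)^2$ is convex. It is stationary at $c=\cos\theta\in(0,1)$ exactly when $\tau=\theta(\tan\theta-\theta)$, and this expression increases from $0$ to $\infty$ on $(0,\pi/2)$. Substitution gives~\eqref{eq:param}. Then $1-\psi=\cos\theta\,(\cos\theta+\theta\sin\theta)$, and the limit follows as $\theta\to\pi/2$.

The tangent to $I$ at $0$ gives $I(c)+\frac\pi2c\ge1$. By Cauchy--Schwarz, $(I(c)^2+\tau c^2)(1+\frac{\pi^2}{4\tau})\ge1$, which is the lower bound. For the upper bound, use $I(c)<1-c$ at $c=1/(1+\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}(a)]
Let $q_t$ be the unit vector orthogonal to $T_{t-1}$ that step $t$ adds to the span, with $q_t=0$ if nothing is added. Define
\[ a_t=\norm{H^\top q_t},\qquad b_t=\norm{A^\top q_t},\qquad y_t=1-\sum_{i\le t}a_ib_i . \]
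The gain of step $t$ is $b_t^2$, so $f_A(T_r)=\sum_tb_t^2$. Also $\sum_ta_t^2\le\norm H^2=1$ and $1=y_0\ge y_1\ge\dots\ge y_r$. Let $R$ be the residual before step $t$. By~\eqref{eq:gain}, $\norm{R^\top v}\le b_t$ for all $v\in S$, and therefore
\begin{equation}\label{eq:step}
y_{t-1}\le1-\sum_{i<t}\iprod{A^\top q_i,H^\top q_i}=\iprod{R,H}=\sum_{v\in S}\iprod{R^\top v,c_v}\le\sqrt\Lambda\,b_t .
\end{equation}
If $y_r\le0$, then $\sum_tb_t^2\ge(\sum_ta_tb_t)^2\ge1$ and we are done. Otherwise put $c=y_r\in(0,1]$. Using~\eqref{eq:step} and then Cauchy--Schwarz,
\begin{align*}
f_A(T_r)-\frac r\Lambda c^2=\sum_{t=1}^r\Big(b_t^2-\frac{c^2}\Lambda\Big)
&\ge\sum_{t=1}^rb_t^2\Big(1-\frac{c^2}{y_{t-1}^2}\Big)\\
&\ge\bigg(\sum_{t=1}^ra_tb_t\sqrt{1-c^2/y_{t-1}^2}\bigg)^2\ \ge\ I(c)^2 .
\end{align*}
For the last inequality, note that $a_tb_t=y_{t-1}-y_t$ and that the integrand of $I(c)$ is increasing, so the sum is an upper Riemann sum. Thus $f_A(T_r)\ge\psi(r/\Lambda)$. The rest follows from Lemma~\ref{lem:psi} and~\eqref{eq:basic}.
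\end{proof}

\begin{remark}\label{rem:oracle}
For every matrix $H=\sum_vvc_v^\top$ built from columns of $B$, with $L=\sum_v\norm{c_v}$,
\[ \norm{A-\Pi_{T_r}A}^2\le\norm{A-H}^2+\frac{\pi^2}4\cdot\frac{L^2}r . \]
This is trivial if $\iprod{A,H}\le0$. Otherwise, a positive multiple of $H$ satisfies $\iprod{A,H}=\norm H^2$, which is all that the proof used. With $Q=\norm H^2+\pi^2L^2/(4r)$, we obtain $f_A(T_r)\ge\iprod{A,H}^2/Q\ge2\iprod{A,H}-Q$, as claimed. This improves the constant $4$ of~\cite{BCDD}. By part (b) and Lemma~\ref{lem:psi}, the constant $\pi^2/4$ is optimal.
\end{remark}

\section{Distributed Greedy Algorithm}
The loss of $\pool$ has two terms. One depends on the number of columns, and the other on the number of rounds.

\begin{thm}\label{thm:dist}
Let $T$ be the output of $\pool(A,B,p,s)$. For every placement of the columns and every benchmark $S$,
\[ f_A(T)\ \ge\ \Big(1+\frac{16\Lambda(S)}{ps}+\frac{8\kappa(S)}{p^2}\Big)^{-1}f_A(S). \]
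Under the random placement, each machine other than the first sends at most $ps$ columns in expectation.
\end{thm}

For $S=\opt_k$, take $p=\lceil4\sqrt{\kappa/\eps}\,\rceil$ and $s=\lceil32k/(\eps\sigma p)\rceil$. The ratio is then at least $1-\eps$. Since $\kappa\le k/\sigma$, the output has $O(k/(\eps\sigma))$ columns.

\medskip
{\bf Proof outline.} While the gap is large, the residual is correlated with $H$. Either greedy makes fast progress, or this correlation comes from columns of $S$ that are missing from the pool. Those columns are sent, and in the next phase greedy removes their correlation, which forces the residual to move. Each column is sent only once, and successive movements of the residual are orthogonal. Using both facts in one application of Cauchy--Schwarz gives the rate $1/p^2$.

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
We may assume that the output has $f_A(T)<1$. At any time, call $g=1-f_A(\text{current set})$ the {\em gap}. Over the run, $1/g$ increases by $\Psi=f_A(T)/(1-f_A(T))$. Let $\mu_t$ be its increase in phase $t$, so that $\sum_t\mu_t=\Psi$.

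A step with gain $\lambda^2$ from gap $g$ increases $1/g$ by at least $\lambda^2/g^2$. So in each phase $t$ we can mark a step whose gain $\lambda_t^2$ satisfies
\[ \lambda_t\le g_t\sqrt{\mu_t/s}, \]
where $g_t$ is the gap just before that step. Let $R_t$ be the residual at the same moment. For $t\le p$, put $\nu_t=1/g_{t+1}-1/g_t$. Then
\[ \sum_{t\le p}\nu_t\le\Psi,\qquad \norm{R_t-R_{t+1}}^2=g_t-g_{t+1}\le g_t^2\nu_t . \]
Let $V_t$ be the set of columns of $S$ sent in phase $t$, and let $H_t=\sum_{v\in V_t}vc_v^\top$. The sets $V_t$ are disjoint, so~\eqref{eq:basic} gives
\[ \sum_{t\le p}\norm{H_t}^2\le\smax(S)\sum_{v\in S}\norm{c_v}^2\le\kappa(S). \]

A column $v\in S\setminus V_t$ either was a candidate in phase $t$ or would not have been picked at the marked step. In both cases~\eqref{eq:gain} gives $\norm{R_t^\top v}\le\lambda_t$. A column $v\in V_t$ is a candidate in phase $t+1$, so $\norm{R_{t+1}^\top v}\le\lambda_{t+1}$. Consequently,
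\begin{align*}
\iprod{R_t,H}&=\iprod{R_t,H-H_t}+\iprod{R_{t+1},H_t}+\iprod{R_t-R_{t+1},H_t}\\
&\le\sqrt\Lambda\,\max\{\lambda_t,\lambda_{t+1}\}+g_t\sqrt{\nu_t}\,\norm{H_t}.
\end{align*}
On the other hand, $\iprod{R_t,H}=1-\iprod{A-R_t,H}\ge1-\sqrt{1-g_t}\ge g_t/2$. Dividing by $g_t$ and using $g_{t+1}\le g_t$, we get
\[ \frac12\le\sqrt{\Lambda(\mu_t+\mu_{t+1})/s}+\sqrt{\nu_t}\,\norm{H_t}. \]
Sum over $t\le p$ and apply Cauchy--Schwarz:
\[ \frac p2\le\sqrt\Psi\,\Big(\sqrt{2p\Lambda/s}+\sqrt{\kappa(S)}\Big). \]
Hence $1/\Psi\le16\Lambda/(ps)+8\kappa(S)/p^2$. Since $f_A(T)=1/(1+1/\Psi)$, this proves the first claim.

For the second, fix a machine $i\ne1$, a column $v$, and the placement of all other columns. Compare the run with $v$ on machine $i$ to the run with $v$ on machine 1. Until the first step at which $v$ would be picked, the two runs make the same picks, and their pools differ only in $v$. So if $v$ is sent in the former run, it is picked during the first $p$ phases of the latter. The two placements are equally likely. Thus the probability that machine $i$ sends $v$ is at most the probability that $v$ is picked in the first $p$ phases. These probabilities sum over $v$ to at most $ps$.
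\end{proof}

{\em Necessity of many rounds.} The term $\kappa/p^2$ is unavoidable, even with arbitrary messages. In a {\em $(p,b)$-protocol} there are $p$ rounds. In each, all machines simultaneously broadcast $b$ bits each, which may depend on $A$, their own columns, earlier messages and random bits. The output is a set of at most $b$ column indices, determined by the messages and the random bits. The following is proved in Appendix~\ref{app:rounds}.

\begin{thm}\label{thm:rounds}
Fix $\ell\ge2$, $p\ge1$ and $\kappa\ge4$. For arbitrarily large $n_B$, there is a distribution over instances with $k=12p+2$ and $\kappa(\opt_k)\le\kappa$ on which, under the random placement, every $(p,b)$-protocol with $b=n_B^{o(1)}$ has
\[ \E\bigg[\frac{f_A(T)}{f_A(\opt_k)}\bigg]\le1-\frac{\kappa}{4\kappa+12000\,p^2}. \]
Thus, for $\eps\le1/8$, a guarantee of $1-\eps$ for all $k$ requires $\Omega(\sqrt{\kappa/\eps})$ rounds.
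\end{thm}

Each column of these instances is described by $O(\log n_B)$ bits, so the theorem covers protocols that exchange $n_B^{o(1)}$ columns.

\begin{thebibliography}{99}\small
\bibitem{ABF} J.~Altschuler, A.~Bhaskara, G.~Fu, V.~Mirrokni, A.~Rostamizadeh and M.~Zadimoghaddam. Greedy column subset selection: new bounds and distributed algorithms. ICML 2016. arXiv:1605.08795.
\bibitem{ArjevaniShamir} Y.~Arjevani and O.~Shamir. Communication complexity of distributed convex learning and optimization. NIPS 2015.
\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. {\em J. ACM} 45, 1998.
\bibitem{AS} K.~Axiotis and M.~Sviridenko. Sparse convex optimization via adaptively regularized hard thresholding. {\em JMLR} 22, 2021.
\bibitem{BENW} R.~Barbosa, A.~Ene, H.~Nguyen and J.~Ward. A new framework for distributed submodular maximization. FOCS 2016.
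\bibitem{BCDD} A.~Barron, A.~Cohen, W.~Dahmen and R.~DeVore. Approximation and learning by greedy algorithms. {\em Ann. Statist.} 36:64--94, 2008.
\bibitem{BLS} C.~Boutsidis, E.~Liberty and M.~Sviridenko. Greedy minimization of weakly supermodular set functions. arXiv:1502.06528, 2015.
\bibitem{CCM} A.~Chakrabarti, G.~Cormode and A.~McGregor. Robust lower bounds for communication and stream computation. STOC 2008.
\bibitem{Civril} A.~\c{C}ivril. Sparse approximation is provably hard under coherent dictionaries. arXiv:1702.02885, 2017.
\bibitem{Clarkson} K.~Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. {\em J. ACM} 42, 1995.
\bibitem{DasKempe} A.~Das and D.~Kempe. Submodular meets spectral: greedy algorithms for subset selection, sparse approximation and dictionary selection. ICML 2011.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. {\em J. ACM} 45, 1998.
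\bibitem{FKT} D.~Foster, H.~Karloff and J.~Thaler. Variable selection is hard. COLT 2015.
\bibitem{FW} M.~Frank and P.~Wolfe. An algorithm for quadratic programming. {\em Naval Res. Logist. Quart.} 3, 1956.
\bibitem{GW} B.~G\"artner and E.~Welzl. A simple sampling lemma: analysis and applications in geometric optimization. {\em Discrete Comput. Geom.} 25, 2001.
\bibitem{GS} V.~Guruswami and A.~K.~Sinop. Optimal column-based low-rank matrix reconstruction. SODA 2012.
\bibitem{Jones} L.~Jones. A simple lemma on greedy approximation in Hilbert space and convergence rates for projection pursuit regression and neural network training. {\em Ann. Statist.} 20, 1992.
\bibitem{Khanna} R.~Khanna, E.~Elenberg, A.~Dimakis, S.~Negahban and J.~Ghosh. Scalable greedy feature selection via weak submodularity. AISTATS 2017.
\bibitem{KMVV} R.~Kumar, B.~Moseley, S.~Vassilvitskii and A.~Vattani. Fast greedy algorithms in MapReduce and streaming. SPAA 2013.
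\bibitem{LMW} H.~Lin, V.~Mirrokni and D.~Woodruff. The condition-number barrier in sparse least squares. arXiv:2608.02588, 2026.
\bibitem{Natarajan} B.~Natarajan. Sparse approximate solutions to linear systems. {\em SIAM J. Comput.} 24, 1995.
\bibitem{NY} A.~Nemirovski and D.~Yudin. {\em Problem Complexity and Method Efficiency in Optimization.} Wiley, 1983.
\bibitem{Nesterov} Y.~Nesterov. {\em Introductory Lectures on Convex Optimization.} Kluwer, 2004.
\bibitem{NW} N.~Nisan and A.~Wigderson. Rounds in communication complexity revisited. {\em SIAM J. Comput.} 22, 1993.
\bibitem{OMG} B.~Ordozgoiti, A.~Matakos and A.~Gionis. Generalized leverage scores: geometric interpretation and applications. ICML 2022.
\bibitem{Pisier} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. {\em S\'eminaire d'Analyse Fonctionnelle}, 1980--81.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. {\em SIAM J. Comput.} 27, 1998.
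\bibitem{SSZ} S.~Shalev-Shwartz, N.~Srebro and T.~Zhang. Trading accuracy for sparsity in optimization problems with sparsity constraints. {\em SIAM J. Optim.} 20, 2010.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:embed}}\label{app:embed}
Write $M=[\,0\mid u\mathbf 1^\top]+[\,B\mid\gamma e_1\cdots\gamma e_N]$. After applying $\Pi_T$, the first summand has norm $\sqrt{Nf_u(T)}$. The second has norm at most $\norm B+\gamma\sqrt r$, since $\Pi_T$ has rank at most $r$. As $\sqrt N=\gamma^2$,
\[ \Big|\sqrt{f_M(T)/N}-\sqrt{f_u(T)}\Big|\le(\norm B+\sqrt r)/\gamma . \]
Let $u'=u-\Pi_{T_B}u$. The difference $f_u(T)-f_u(T_B)$ is the squared norm of the projection of $u'$ onto the span of at most $r$ vectors $u'+\gamma e_j$. Their Gram matrix is at least $\gamma^2$ times the identity, and each has inner product $\norm{u'}^2$ with $u'$. So the difference is at most $r\norm u^4/\gamma^2$. It follows that $0\le\sqrt{f_u(T)}-\sqrt{f_u(T_B)}\le\sqrt r\norm u^2/\gamma$. Adding the two bounds proves the lemma. \qed

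\subsection{Tight example for the bound in Theorem~\ref{thm:greedy}}\label{app:tight}
We choose $a_t$ and $b_t$ so that every inequality in the proof of part (a) is nearly an equality.

\paragraph{The construction.}
Let $\theta$ correspond to $\tau$ in~\eqref{eq:param}. Fix $\gamma>0$ with $(1+\gamma)^2\psi(\tau)<\psi(\tau)+\delta$. Put $\Lambda=k/\sigma$ and $r=\lceil\tau\Lambda\rceil$, and define
\[ y_t=\frac{\cos\theta}{\cos(\theta(1-t/r))}\quad(0\le t\le r),\qquad b_t=\frac{(1+\gamma)y_{t-1}}{\sqrt\Lambda},\quad a_t=\frac{y_{t-1}-y_t}{b_t}\quad(1\le t\le r). \]
Then $y_t=1-\sum_{i=1}^ta_ib_i$ and $b_1>\dots>b_r>0$. Uniformly in $t$, we have $1-y_t/y_{t-1}=\frac\theta r\tan(\theta(1-t/r))+O(r^{-2})$. As $\sigma\to0$, convergence of Riemann sums gives
\begin{align*}
\sum_{t=1}^ra_t^2&\to\frac{\theta}{(1+\gamma)^2\tau}\int_0^\theta\tan^2x\,dx=\frac1{(1+\gamma)^2},\\
\sum_{t=1}^rb_t^2&\to(1+\gamma)^2\,\frac{\tau\cos^2\theta}\theta\int_0^\theta\sec^2x\,dx=(1+\gamma)^2\psi(\tau).
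\end{align*}
For small $\sigma$ we may therefore set $a_0=(1-\sum_{t\ge1}a_t^2)^{1/2}>0$ and $b_0=y_r/a_0$. Take orthonormal vectors $q_0,\dots,q_r$, and let
\[ h=\sum_{t=0}^ra_tq_t,\qquad u=\sum_{t=0}^rb_tq_t,\qquad\text{so that }\ \norm h=\iprod{u,h}=1. \]
Let $z_1,\dots,z_k$ be unit vectors, orthogonal to all $q_t$, that form a regular simplex centered at the origin. Put $v_i=\Lambda^{-1/2}h+(1-1/\Lambda)^{1/2}z_i$. The target is $A=u$, and the columns of $B$ are $v_1,\dots,v_k,q_1,\dots,q_r$.

\paragraph{The optimum.}
The set $S=\{v_1,\dots,v_k\}$ has the same span as $h,z_1,\dots,z_k$, so $f_u(S)=1$. Its Gram matrix has eigenvalues $\sigma$ and $(k-\sigma)/(k-1)\ge1$. Any other $k$-set omits some $v_i$. Its Gram matrix is within $O(\Lambda^{-1/2})$ of the direct sum of an identity matrix and the Gram matrix of a proper subset of the $z_i$. Its least eigenvalue is thus bounded below by a positive constant depending only on $k$. All columns have inner product $O(\Lambda^{-1/2})$ with $u$, so such a set has value $O(1/\Lambda)$. Hence $S$ is the unique optimum for small $\sigma$.

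\paragraph{The run of Greedy.}
Suppose $q_1,\dots,q_{t-1}$ have been picked. The residual has inner product $y_{t-1}/\sqrt\Lambda$ with $v_i$, and $v_i$ has squared distance at least $1-1/\Lambda$ from the current span. By~\eqref{eq:gain}, its gain is at most $y_{t-1}^2/(\Lambda-1)$, which is less than $b_t^2$ for small $\sigma$. For $j\ge t$, the gain of $q_j$ is $b_j^2$. So greedy picks $q_t$. By induction, $f_u(T_r)=\sum_{t=1}^rb_t^2\le\psi(\tau)+\delta$ for small $\sigma$. \qed

\subsection{Necessity of Many Rounds}\label{app:rounds}
We prove Theorem~\ref{thm:rounds}.

\paragraph{The construction.}
Let $d=12p+1$ and $\beta=4/\sqrt\kappa$. Take a complete $N$-ary tree with levels $0,\dots,d$. Each internal node $x$ has an independent, uniformly random pointer $P(x)$ to one of its children. Let $x_0$ be the root, and let $x_{j+1}=P(x_j)$. Take orthonormal vectors $e_x$, one per node, and $g_j$, one per level. A node $x$ at level $j$ has the column
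\[ v_x=\beta g_j+\omega_xe_x-e_{P(x)}, \]
where $\omega_x=d^{-1/2}$ at the root and $\omega_x=1$ elsewhere. The last term is omitted at leaves. The target is
\[ u=\sum_{j=0}^dv_{x_j}=\beta\sum_{j=0}^dg_j+d^{-1/2}e_{x_0}, \]
which does not depend on the pointers.

The columns are linearly independent, since their $e$-coordinates form a triangular matrix. So the $k=d+1$ columns of the path are the unique optimum, with value $\norm u^2=(d+1)\beta^2+1/d$. Their $e$-coordinates form a bidiagonal matrix of spectral norm at most $2$, so their Gram matrix has eigenvalues in $[\beta^2,\beta^2+4]$. Their squared lengths lie in $[\beta^2+1,\beta^2+2]$. After normalization, $\kappa(\opt_k)\le2(\beta^2+4)/\beta^2=2+\kappa/2\le\kappa$.

The vector $z=\sqrt d\,e_{x_0}+e_{x_1}+\dots+e_{x_d}$ is orthogonal to every column except $v_{x_d}$. It has $\iprod{z,u}=1$ and $\norm z^2=2d$. Therefore
\begin{equation}\label{eq:miss}
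v_{x_d}\notin T\quad\Longrightarrow\quad1-\frac{f_u(T)}{\norm u^2}\ge\frac1{2d\norm u^2}=\frac\kappa{2\kappa+32d(d+1)} .
\end{equation}
We show that $v_{x_d}\notin T$ with probability at least $1/2$ when $N$ is large. Since $64d(d+1)\le12000p^2$, this proves the theorem. Note that $n_B\le2N^d$, so $b=o(N)$.

\paragraph{Disclosing the messages.}
Fix the random bits of the protocol. Let $o(x)$ be the machine that holds $v_x$, and disclose the whole map $o$. The input of a machine is then the set of pointers at its nodes.

We disclose the messages in steps $j=0,\dots,d-2$. At step $j$, take the earliest round that still has undisclosed messages, if there is one. Disclose its remaining messages, except that of machine $o(x_j)$. Then disclose $x_{j+1}$. Let $\mathcal F_j$ be everything disclosed before step $j$.

A round is finished as soon as $o(x_j)$ differs from its value at the first step spent on that round. The owners $o(x_0),o(x_1),\dots$ are independent and uniform, so a round takes at most $1+\ell/(\ell-1)\le3$ steps in expectation. There are $12p$ steps. By Markov's inequality, with probability at least $3/4$, all messages are contained in $\mathcal F_{d-1}$.

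\paragraph{The rest of the path stays hidden.}
Let $Z_j$ be the collection of pointers in the subtree rooted at $x_j$. Let $\eps_j$ be the expected total variation distance between the law of $Z_j$ given $\mathcal F_j$ and the uniform law. Then $\eps_0=0$, and we claim that
\begin{equation}\label{eq:tv}
\eps_{j+1}\le2\eps_j+\sqrt{\ell b/N}.
\end{equation}

Condition on $\mathcal F_j$, and let $\xi$ be the distance of $Z_j$ from uniform under this conditioning. Each disclosed pointer or message constrains the input of only one machine, because the messages of all earlier rounds are already fixed. Hence the inputs of the machines remain independent. The messages $W$ disclosed at step $j$ are functions of the inputs of machines other than $o(x_j)$. So $W$ is obtained from $Z_j$ by a random map that does not read $P(x_j)$. Extend this map to all values of $Z_j$, keeping that property.

Suppose first that the map is applied to a uniform $Z_j$. Let $Z^{(1)},\dots,Z^{(N)}$ be the pointers in the subtrees of the children of $x_j$. These are independent, and $P=P(x_j)$ is independent of $(Z^{(1)},\dots,Z^{(N)},W)$. Since $W$ has at most $\ell b$ bits, the mutual information satisfies
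\[ \mathrm I(Z^{(P)};W,P)=\frac1N\sum_{i=1}^N\mathrm I(Z^{(i)};W)\le\frac{\ell b}N . \]
By Pinsker's inequality, the law of $(Z^{(P)},W,P)$ is within $\sqrt{\ell b/N}$ of the product of the uniform law and the law of $(W,P)$. Returning to the true law of $Z_j$ moves each of these two distributions by at most $\xi$. Now $Z_{j+1}=Z^{(P)}$ and $\mathcal F_{j+1}=(\mathcal F_j,W,P)$, so averaging over $\mathcal F_j$ gives~\eqref{eq:tv}.

It follows that $\eps_{d-1}\le2^d\sqrt{\ell b/N}$. When all messages lie in $\mathcal F_{d-1}$, the output is determined by $\mathcal F_{d-1}$, and it names at most $b$ of the $N$ children of $x_{d-1}$. Therefore
\[ \Pr[v_{x_d}\in T]\le\frac14+\frac bN+2^d\sqrt{\ell b/N}\le\frac12 \]
for large $N$. Together with~\eqref{eq:miss}, this completes the proof. \qed

\end{document}
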